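# Exact 1D-to-2D crossover of the complex spacing ratio in partially open unitary maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the large-$N$ distribution of the complex spacing ratio $z$ for the partially truncated circular unitary ensemble (PTCUE), for any number $M$ of open channels and any amplitude reflectivity $\rho<1$. The distribution is analytic in $\rho\in(0,1)$, and its radial marginal always starts as $|z|^3$. For many channels it depends only on $\kappa=\sqrt M\,(1-\rho^2)/(1+\rho^2)$, uniformly in $\rho$. At large $\kappa$ it equals the Ginibre law plus $Q(z)/\kappa$ to first order, where $Q$ is a nonzero edge term independent of $M$ and $\rho$. The Bhattacharyya overlap with the Ginibre law rises as $\sqrt\kappa$ and saturates as $1-C_*/\kappa^2$. Near the closed limit we find the off-axis angular distribution in closed form. It changes in both order and shape when the closed map is time-reversal invariant, as the asymmetric quantum baker map is.

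## I. Introduction

Absorption pulls the eigenvalues of a chaotic propagator off the unit circle. Weak absorption leaves them in a thin ring, ordered by their phases. Strong absorption spreads them over a two-dimensional region, where Ginibre statistics are expected [1]. The passage between the two regimes can be followed with the complex spacing ratio of Sá, Ribeiro and Prosen [2],

$$z=\frac{\lambda_{\rm NN}-\lambda}{\lambda_{\rm NNN}-\lambda}=|z|e^{i\theta},\tag{1}$$

built from the two eigenvalues closest to $\lambda$.

Ermann, Sesin, Rivas, Bergamasco and Carlo [3] recently computed this ratio numerically for the partially open asymmetric baker map and for the PTCUE. They observed a smooth crossover driven by both $M$ and $\rho$, and measured it by the Bhattacharyya overlap with a two-dimensional reference law. They conjectured that it is universal, and left open its analytical form and its possible sharpening in large systems.

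The eigenvalue correlations behind this crossover are known. Życzkowski and Sommers [4] solved the case $\rho=0$. Fyodorov and Sommers [5] treated arbitrary reflectivities and recovered, at large $N$, the kernel of Fyodorov and Khoruzhenko [6]. Fyodorov, Khoruzhenko and Sommers [7] found the Gaussian kernel of weak non-Hermiticity, and described how the nearest-neighbour repulsion changes from quadratic to cubic. Bothner and Little [8] analysed the gaps between real parts for that kernel.

Less is known about the ratio (1), which involves all correlation functions at once. Exact formulas exist for Gaussian ensembles with the reference eigenvalue at the origin [9–11]. Between the Hermitian and Ginibre limits, Akemann *et al.* [10] gave finite-$N$ integral representations and an $N=3$ surmise. They also found numerical indications that the ratio is not fully unfolded at a spectral edge.

Here we solve the crossover for the PTCUE, starting from the kernel of Ref. [5]. Our findings are:

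(i) an exact distribution for all $M$ and $\rho$, analytic in $\rho$ and with repulsion exponent exactly 3;

(ii) explicit scaling forms near the closed limit;

(iii) the leading deviation from the Ginibre law, uniformly in $M$ and $\rho$, with a proof that it does not vanish;

(iv) the collapse of all many-channel distributions onto a one-parameter family;

(v) sharp asymptotics of the Bhattacharyya overlap at both ends;

(vi) a different, explicit angular law for time-reversal-invariant closed maps, which limits the conjectured universality.

Section II introduces the model and Sec. III derives the exact distribution. Section IV follows it from the quasi-1D to the 2D regime, and Sec. V treats the overlap. Time reversal is the subject of Sec. VI, and Sec. VII concludes.

## II. The model

### A. The PTCUE at large $N$

Let $U$ be an $N\times N$ CUE matrix and $\Omega$ a projector of rank $M$. The PTCUE matrix is

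$$A=U\,[1-(1-\rho)\Omega],\qquad 0\le\rho<1 .$$

We write its nonzero eigenvalues as $\lambda=e^{i\zeta/N}$, with $\zeta=x+iy$ and $y>0$.

We use one published result on this ensemble: Eq. (30) of Ref. [5], for equal channels, together with Ref. [4] for $\rho=0$. At fixed $M$ and $\rho$, as $N\to\infty$, the points $\zeta$ converge locally, with all their correlation functions, to the determinantal process with kernel

$$K(\zeta,\zeta')=\int v_\zeta(u)\overline{v_{\zeta'}(u)}\,du,\qquad v_\zeta(u)=\left[\frac{(2y)^{M-1}u^M}{\pi\Gamma(M)}\right]^{1/2}e^{iu\zeta}.\tag{2}$$

Here $u$ is restricted to the window $[a,a+1]$, with $a=\rho^2/(1-\rho^2)$. We set $v_\zeta=0$ for $y\le0$.

### B. The scaling variable

A dilation of the $\zeta$ plane rescales the window and leaves $z$ unchanged. Unless stated otherwise we therefore use the window $[1-\tau,1+\tau]$, and we define

$$\tau=\frac{1-\rho^2}{1+\rho^2},\qquad \kappa=\tau\sqrt M,\qquad \delta=\frac{\kappa}{2\pi}.\tag{3}$$

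A second set of coordinates suits thin rings. Put

$$\zeta=\frac{iM}2+\frac{\pi}{\tau}\,\omega,\qquad \omega=X+i\delta Y,\qquad u=1+\frac{\tau k}{\pi}.$$

With respect to $dX\,dY$ and $dk$, and up to a $k$-independent phase, Eq. (2) becomes

$$v_\omega(k)=\sqrt{\frac{f_M(Y)}{2\pi\Lambda(k)}}\;e^{ik\omega},\quad |k|\le\pi,\qquad \Lambda(k)=\int f_M(Y)e^{-2k\delta Y}dY\ge1 .\tag{4}$$

The function $f_M$ is the density of $(\mathcal G-M)/\sqrt M$, where $\mathcal G$ is a gamma variable of shape $M$. There is one point per unit of $X$ on average.

We define the case $M=\infty$ by taking $f_\infty$ to be the standard normal density. This gives the kernel of Ref. [7]. The case $\delta=0$ is the sine process with independent marks $Y$.

## III. The complex spacing ratio of the PTCUE

### A. A bound on Janossy densities

For a disk $D$ let $T_D=\int_D v_\zeta v_\zeta^\dagger\,d^2\zeta$. The same integral over the whole plane is the projector onto the window, so $0\le T_D\le1$. The trace of $T_D$ is the mean number of points in $D$.

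Write $v_\zeta=\sqrt{W(\zeta)}\,e_\zeta$, with $W$ a scalar weight and $e_\zeta$ analytic in $\zeta$. A nonzero analytic function cannot vanish outside $D$, and $T_D$ is compact, so $\|T_D\|<1$.

The density for points at $\zeta_0,\zeta_1,\zeta_2$ and no other point in $D$ is the Janossy density [12]

$$J=\det(1-T_D)\det\!\big[\langle v_i,(1-T_D)^{-1}v_j\rangle\big]_{i,j=0}^2=[t_0t_1t_2]\det\!\Big(1-T_D+\sum_j t_jv_jv_j^\dagger\Big),\tag{5}$$

where $v_j=v_{\zeta_j}$ and $[t_0t_1t_2]$ extracts a coefficient.

Let $\Delta$ be the Vandermonde product of the three points. Row and column operations show that $J/(|\Delta|^2W_0W_1W_2)$ is given by Eq. (5) with the $v_j$ replaced by the divided differences of $e_\zeta$. These are linearly independent. The quotient is therefore continuous and strictly positive, even at coinciding points.

**Lemma.** *If $T$ and $E$ are trace class and $0\le T\le1$, then for any vectors $a_j,b_j$,*

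$$\Big|[t_0t_1t_2]\det\Big(1-T+E+\sum_jt_ja_jb_j^\dagger\Big)\Big|\le e^{3-\operatorname{tr}T+\|E\|_1}\prod_j\|a_j\|\,\|b_j\|.\tag{6}$$

*Proof.* In dimension $n$, apply $s\le e^{s-1}$ to the singular values of a matrix $Z$. This gives $|\det Z|\le e^{\|Z\|_1-n}$. Now use the triangle inequality, the identity $\|1-T\|_1=n-\operatorname{tr}T$, and Cauchy's formula on the circles $|t_j|=(\|a_j\|\|b_j\|)^{-1}$. The general case follows by compression to finite dimension. ∎

The lemma also controls perturbations. Let $D$ have radius at most $R\ge1$, and let the vectors be bounded on $D$ and at the three points. If they are changed there by at most $\eta\le R^{-2}$ in norm, then

$$|J'-J|\le CR^2\eta .\tag{7}$$

To see this, interpolate $v$ and $v^\dagger$ linearly with a complex parameter. By Eq. (6), $J$ stays bounded while that parameter has modulus at most $(R^2\eta)^{-1}$. The Schwarz lemma then gives Eq. (7).

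Throughout, $C$ and $c$ are positive constants that may change from line to line.

### B. The exact distribution

**Result 1.** *Fix $M<\infty$ and $0\le\rho<1$. As $N\to\infty$, the mean empirical distribution of $z$ converges weakly to the following density on the unit disk:*

$$P_{M,\kappa}(z)=\frac\pi\tau\int_0^\infty\!dy\int d^2w\,|w|^2\,J(iy,\;iy+zw,\;iy+w).\tag{8}$$

*In this formula $D$ has centre $iy$ and radius $|w|$. The ratio $P_{M,\kappa}(z)/|z|^2$ has a finite positive limit at $z=0$, so the radial marginal starts as $|z|^3$. Moreover $P_{M,\kappa}(z)$ is real analytic in $\rho\in(0,1)$, uniformly in $z$.*

*Proof.* In the limit process, a point $\zeta_0$ has its two closest neighbours at $\zeta_0+zw$ and $\zeta_0+w$ exactly when $D$ contains no further point. The Jacobian is $|w|^2$, and there are $\tau/\pi$ points per unit of $x$. This gives Eq. (8).

Before the dilation, the limit process has $1/2\pi$ points per unit of $x$, which accounts for all $N$ eigenvalues. Hence no mass escapes to $y=0$ or $y=\infty$. The two neighbours are almost surely unique, and the map $\zeta\mapsto\lambda$ is affine on bounded sets up to a relative error $O(1/N)$. Weak convergence follows.

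*Small $z$.* Let $|z|\le1/4$, and take $e_\zeta=u^{M/2}e^{iu\zeta}$. In Eq. (5) replace $e_{\zeta_1}$ by $e_{\zeta_1}-e_{\zeta_0}$, and use $\|\partial_\zeta e_\zeta\|^2\le C(1+\operatorname{Im}\zeta)^{-M-3}$.

If $|w|\le2y$, the segment $[\zeta_0,\zeta_1]$ lies at heights between $y/2$ and $3y/2$. The lemma then gives

$$|w|^2J/|z|^2\le C\,\|v_0\|^2\|v_2\|^2e^{-\operatorname{tr}T_D}.$$

This bound is integrable. Indeed, using $\operatorname{tr}T_D$ as radial variable shows that $\int d^2w\,\|v_2\|^2e^{-\operatorname{tr}T_D}\le1$.

If $|w|>2y$, then $\operatorname{tr}T_D\ge c|w|-C$, while all other factors are polynomially bounded in $|w|$. Dominated convergence gives the limit, which is positive by Sec. III A.

*Analyticity.* Return to the window $[a,a+1]$ with $a>0$, so that the prefactor in Eq. (8) is $2\pi$. Up to a phase,

$$v_\zeta(k)=\sqrt W\,(a+k)^{M/2}e^{-ay}e^{ik\zeta},\qquad k\in[0,1].$$

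Continue $v$ and $v^\dagger$ to $a+h$, with $h$ small and complex. They change by at most $C|h|e^{-ay/2}$ in norm, so $\|E\|_1\le C|h||w|$. Also $\operatorname{tr}T_D\ge c(|w|-y)-C$, where we may take $c<a$. The lemma yields

$$|J|\le Ce^{-(a-c)y-(c-C|h|)|w|}.$$

Thus Eq. (8) converges uniformly in $z$ and in small complex $h$. ∎

We denote by $P_{\infty,\kappa}$ the ratio density of the process with $M=\infty$.

## IV. From quasi-1D to 2D: dependence on $\kappa$

### A. The closed limit

Consider the Janossy density of the sine process for the points $0,qX,X$, with no other point in $(-|X|,|X|)$. Let $g(q,X)$ be this density divided by $\Delta^2$. Let $\phi_q$ be the density of $Y_1-(1-q)Y_0-qY_2$, where the $Y_j$ are independent with density $f_M$.

**Result 2.** *Fix $M\le\infty$ and let $\kappa\to0$.*

*(a) Pointwise and in $L^1(dq\,dt)$,*

$$\delta\,P_{M,\kappa}(q+i\delta t)\to p_M(q,t)=q^2(1-q)^2\int X^8g(q,X)\,\phi_q(tX)\,dX .\tag{9}$$

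*(b) For $\sin\theta\ne0$, the angular marginal satisfies*

$$P(\theta)\sim\frac{\Gamma(M+3/2)}{M^{3/2}\,\Gamma(M)}\;\frac{\kappa^3}{6\pi^{3/2}\sin^4\theta}.\tag{10}$$

*The first factor is $1$ for $M=\infty$.*

*(c) The radial marginal at $|z|=\delta t$ is asymptotic to $\delta^2\Psi(t)$, where*

$$\Psi(t)=t^3\int dX\,X^8g(0,X)\int_0^{2\pi}\phi_0(tX\sin\theta)\,d\theta .$$

*This function grows as $t^3$ at small $t$ and as $t^2$ at large $t$.*

*Proof.* Use Eq. (4), with $X_0=0$ and $w=X+i\delta(Y_2-Y_0)$. Then

$$P(z)=\delta^{-1}\int dY_0\,dY_2\,dX\,|w|^2J,\qquad Y_1=Y_0+\delta^{-1}\operatorname{Im}(zw).\tag{11}$$

The divided differences of $e^{ik\omega}$ are bounded by $Ce^{\pi\delta\max_j|Y_j|}$. The disk contains the rectangle $|Y|\le2$ of half-length $|w|-\delta(|Y_0|+2)$. By Chebyshev's inequality, $\operatorname{tr}T_D\ge|w|-\delta(|Y_0|+2)$ for small $\delta$. Since $f_M(Y)\le Ce^{-3|Y|/4}$, the lemma gives

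$$J\le C|\Delta|^2e^{-|w|-(|Y_0|+|Y_1|+|Y_2|)/2}.\tag{12}$$

As $\delta\to0$ and $z\to q$, the operator $T_D$ converges in trace norm, and $J/|\Delta|^2\to g(q,X)\prod_jf_M(Y_j)$ almost everywhere.

(a) At $z=q+i\delta t$ we have $Y_1=(1-q)Y_0+qY_2+tX$. Dominated convergence gives Eq. (9). Both sides are probability densities, so Scheffé's lemma gives convergence in $L^1$.

(b) Put $|zw|=\delta m$, so that $Y_1=Y_0+m\sin(\theta+\arg w)$. Since

$$|\sin\theta|\le|\sin\arg(zw)|+|\sin\arg w|,$$

we have $m|\sin\theta|\le|Y_1-Y_0|+|Y_2-Y_0|$. Equation (12) therefore decays exponentially in $m$, and dominated convergence gives

$$\delta^{-3}P(\theta)\to\int X^4g(0,X)\,dX\int_0^\infty m^3\phi_0(m\sin\theta)\,dm=\frac{\pi^2}{3}\,\frac{\langle|Y_1-Y_0|^3\rangle}{2\sin^4\theta}.$$

The first integral equals $\pi^2/3$ because the sine process has nearest-neighbour density $\pi^2s^2/3$ at small displacement $s$.

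The difference of two independent copies of $\mathcal G$ is distributed as $\sqrt{2\mathcal G}$ times a standard normal variable. Hence

$$\langle|Y_1-Y_0|^3\rangle=\frac{8\,\Gamma(M+3/2)}{\sqrt\pi\,M^{3/2}\Gamma(M)},$$

and Eq. (10) follows.

(c) Insert $z=\delta te^{i\theta}$ in Eq. (11). Then $Y_1-Y_0\to tX\sin\theta$, and Eq. (12) again dominates. The inner integral in $\Psi$ tends to $2\pi\phi_0(0)$ as $t\to0$. It is bounded by $C/(t|X|)$ and is asymptotic to $2/(t|X|)$ as $t\to\infty$. ∎

The angular ranges that appear empty in Ref. [3] thus carry a weight of order $\kappa^3$. The radial exponent is 3 for $|z|\ll\kappa$ and 2 for $\kappa\ll|z|\ll1$, in line with the distance statistics of Ref. [7].

### B. The Ginibre limit

For $\xi=x+iy$ define

$$v^0_\xi(s)=c_0\,e^{isx-(s+2y)^2/4},\qquad c_0^2=\frac1{\pi\sqrt{2\pi}}.\tag{13}$$

With the window $s\in\mathbb R$ these vectors give the infinite Ginibre process of density $1/\pi$. With the window $(-\infty,\sigma]$ they give its edge process, whose density is $\Phi(\sigma+2y)/\pi$. Here $\Phi$ is the normal distribution function.

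Let $J_\sigma$ be Eq. (5) for that window and the points $0,zw,w$, with $D$ centred at $0$ and of radius $|w|$. Define

$$P_{\rm G}(z)=\pi\!\int d^2w\,|w|^2J_\infty,\qquad Q(z)=\pi\!\int d\sigma\!\int d^2w\,|w|^2\big[J_\sigma-\mathbf 1_{\sigma>0}J_\infty\big].\tag{14}$$

Thus $P_{\rm G}$ is the bulk Ginibre law, and $Q$ is the excess contributed by a straight edge.

**Result 3.** *The function $Q$ is real analytic, satisfies $|Q|\le CP_{\rm G}$ on the unit disk, and does not vanish identically there. For all $M\le\infty$ and all $\kappa\ge\kappa_0$,*

$$P_{M,\kappa}=P_{\rm G}+\frac Q\kappa+r_1+r_2,\qquad \|r_1\|_\infty\le C\,\frac{\ln^{14}\kappa}{\kappa^2},\qquad\|r_2\|_1\le Ce^{-c\ln^2\kappa}.\tag{15}$$

*The constants $\kappa_0$, $C$ and $c$ are absolute.*

*Proof. Step 1: regularity of $Q$.* The formulas (14) make sense for every $z\in\mathbb C$. We claim that for $|z|\le Z$, with $Z\ge1$,

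$$|J_\sigma-\mathbf 1_{\sigma>0}J_\infty|\le Ce^{-c(|w|^2+\sigma^2/Z^2)}.\tag{16}$$

For $\sigma<0$ we have $\|v_0\|^2\le e^{-\sigma^2/2}$, and $\operatorname{tr}T_D\ge c|w|^2$ once $|w|\ge|\sigma|$. The lemma gives the claim.

For $\sigma>0$, the lemma bounds each term by $Ce^{-c|w|^2}$. This suffices when $|w|>\sigma/4Z$. When $|w|\le\sigma/4Z$, cutting the window changes every relevant vector by at most $Ce^{-\sigma^2/16}$, and Eq. (7) applies.

The variable $z$ enters only through $v_{zw}$ and its adjoint. Move $(\operatorname{Re}z,\operatorname{Im}z)$ by a complex vector of small length $h$. The Gaussian $|v_{zw}(s)|^2$ then has its centre shifted by $O(h|w|)$ and its height multiplied by $e^{O(hZ|w|^2)}$. For $h$ small in terms of $Z$, the estimates above persist with a smaller $c$. So $Q$ is real analytic on the whole plane.

Each $J_\sigma$ is nonnegative and vanishes at $z=0$ and $z=1$. Hence $Q$ vanishes to second order at both points. On the other hand, integrating over $1\le|w|\le2$ and using the positivity in Sec. III A gives

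$$P_{\rm G}(z)\ge c|z|^2|1-z|^2,\qquad |z|\le1.\tag{17}$$

Therefore $|Q|\le CP_{\rm G}$ on the disk.

*Step 2: $Q$ is not zero.* By analyticity it is enough to show this far outside the disk. Take $z=-r$ and $\sigma=r\sigma'$, and let $r\to\infty$. Equation (16) with $Z=r$ dominates the integral over $\sigma'$ and $w$. For $\sigma'<0$ the integrand tends to zero.

For $\sigma'>0$, use Eq. (5) to write $J_\sigma=\langle v_1,\mathcal A_\sigma v_1\rangle$, where $\mathcal A_\sigma$ does not depend on $z$. As $\sigma\to\infty$, $\mathcal A_\sigma\to\mathcal A_\infty$ in norm. Moreover

$$\mathcal A_\infty=J^{(2)}\,(1+\text{compact}),$$

where $J^{(2)}>0$ is the Ginibre Janossy density of the two points $0$ and $w$.

The uncut vector $v_1$ has squared norm $1/\pi$, is centred at $s=2r\operatorname{Im}w$, and tends weakly to zero. In the limit, the window retains all of it if $2\operatorname{Im}w<\sigma'$, and none of it if $2\operatorname{Im}w>\sigma'$. The bracket in Eq. (14) tends to $0$ in the first case and to $-J^{(2)}/\pi$ in the second. Thus

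$$\lim_{r\to\infty}\frac{Q(-r)}r=-2\int_{\operatorname{Im}w>0}d^2w\,|w|^2\operatorname{Im}w\;J^{(2)}<0 .$$

*Step 3: local coordinates.* Put $\epsilon=M^{-1/2}$, so that $\epsilon\le1/\kappa$. Parametrize the height of the reference point as $M/2p$, with $p=1+\epsilon t>0$. Set

$$\zeta=\frac{iM}{2p}+\frac{\sqrt M}p\,\xi,\qquad u=p\,(1+\epsilon s).$$

Up to a phase, Eq. (2) becomes $v^\epsilon_\xi=(c_\epsilon/c_0)\,v^0_\xi\,e^{\psi}$, where

$$2\psi=-\ln(1+2\epsilon y)+\epsilon^{-2}\big[\mathcal L(\epsilon s)+\mathcal L(2\epsilon y)\big],\qquad\mathcal L(b)=\ln(1+b)-b+\tfrac12b^2.\tag{18}$$

By Stirling's formula, $c_\epsilon^2=M^{M-1/2}e^{-M}/\pi\Gamma(M)=c_0^2\,[1+O(\epsilon^2)]$.

The window becomes $I(t)=[s_-,s_+]$, with

$$s_\pm=\frac{\pm\kappa-t}{1+\epsilon t},\qquad |dt|=\frac{1\pm\tau}{(1+\epsilon s_\pm)^2}\,|ds_\pm|.\tag{19}$$

For $\rho=0$ the lower endpoint is constant and plays no role below. Let $F^\epsilon_I(z)=\int d^2w\,|w|^2J(0,zw,w)$, computed with the vectors $v^\epsilon$ and the window $I$. Then Eq. (8) reads

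$$P_{M,\kappa}=\frac\pi{2\kappa}\int dt\,F^\epsilon_{I(t)}.\tag{20}$$

The same formulas hold for $M=\infty$, with $\epsilon=\tau=0$.

*Step 4: truncation.* Set $\ell=\ln\kappa$, $R=3\ell$ and $L=10\ell$. Define $\tilde F$ by restricting to $|w|\le R$ and replacing $I$ by $I\cap[-L,L]$. We show that using $\tilde F$ in Eq. (20) costs at most $Ce^{-c\ell^2}$ in $L^1$.

The fraction of reference points whose window misses $[-L,L]$ is at most $\mathbb P(|\mathcal G-M|>L\sqrt M)\le Ce^{-c\ell^2}$. Indeed, by Eq. (2), at fixed $u$ the variable $2u\operatorname{Im}\zeta$ has the law of $\mathcal G$, and the corresponding $s=(\mathcal G-M)/\sqrt M$ lies in $I$.

The remaining values of $t$ fill an interval of length $O(\kappa)$, on which $1+\epsilon t\le3$. There $|I(t)|\ge2\kappa/3$, so at most one endpoint lies in $[-L,L]$.

As a function of $1+\epsilon s$, $|v_\xi^\epsilon(s)|^2$ is a gamma density of shape $M+1$ and rate $M(1+2\epsilon y)$, with total mass $1/\pi(1+2\epsilon y)^2$. Chernoff's bound gives two facts:

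- If $I$ misses $[-\ell,\ell]$, the entire mass $\int F^\epsilon_I\,d^2z=\|v_0\|^2$ is at most $Ce^{-c\ell^2}$.
- For $|\xi|\le R$, removing $|s|>L$ changes $v_\xi^\epsilon$ by at most $Ce^{-c\ell^2}$. By Eq. (7), this has a negligible effect on the region $|w|\le R$.

It remains to discard $|w|>R$ when $I$ meets $[-\ell,\ell]$. In that case $I$ contains an interval of length $\ell$ inside $[-2\ell,2\ell]$. For each $s$ in that interval, $|v^\epsilon_\xi(s)|^2$ has mass $1/2\pi$ in $y$, concentrated near $y=-s/2$ with width $O(1)$. The disk of radius $R$ therefore holds $m_R\ge c\ell^2$ points on average. By the lemma, the region $|w|>R$ has mass at most

$$C\int_{m_R}^\infty me^{-m}\,dm\le Ce^{-c\ell^2}.$$

*Step 5: expansion.* By Eq. (7), dropping the factor $c_\epsilon/c_0$ changes $\tilde F$ by $O(\epsilon^2\ell^6)$.

On the box $|s|\le L$, $|\xi|\le R$, the function $\psi$ is analytic in $\epsilon$, and $|\psi|\le C|\epsilon|\ell^3$. For complex $|\epsilon|\le\ell^{-5}$ this gives $\|E\|_1\le C$. The lemma then yields $|\tilde F^\epsilon_I|\le C\ell^4$.

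Equations (13) and (18) are invariant under $(\epsilon,s,\xi)\to(-\epsilon,-s,-\xi)$, and this reflection leaves $z$ unchanged. Hence $\tilde F^\epsilon_{\mathbb R}$ is even in $\epsilon$. The Schwarz lemma gives, uniformly in $z$,

$$|\tilde F^\epsilon_I-\tilde F^0_I|\le C\epsilon\ell^9,\qquad|\tilde F^\epsilon_{\mathbb R}-\tilde F^0_{\mathbb R}|\le C\epsilon^2\ell^{14}.\tag{21}$$

Now write the truncated form of Eq. (20) as

$$\pi\tilde F^\epsilon_{\mathbb R}+\frac\pi{2\kappa}\int dt\,\big[\tilde F^\epsilon_{I(t)}-\mathbf 1_{|t|<\kappa}\tilde F^\epsilon_{\mathbb R}\big].$$

The bracket vanishes unless $s_+$ or $s_-$ lies in $[-L,L]$. In these two zones use $\sigma=s_+$ and $\sigma=-s_-$ respectively. In both, $|t|<\kappa$ is equivalent to $\sigma>0$.

By Eqs. (19) and (21), setting $\epsilon=0$ in the two zones costs $O(\epsilon\ell^{10}/\kappa)$. The reflection then makes their integrands identical. Finally, Eqs. (7) and (16) remove the truncation at a cost $O(e^{-c\ell^2})$.

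The first term becomes $P_{\rm G}+O(\epsilon^2\ell^{14})$. The two zones become $(1+\tau)Q/2\kappa$ and $(1-\tau)Q/2\kappa$. Their sum is $Q/\kappa$, which proves Eq. (15). ∎

The outer and inner edges of the ring thus contribute with weights in the ratio $1:\rho^2$. The radial variation of the bulk density contributes only at second order.

### C. Collapse onto one family

**Result 4.** *With $\kappa$ given by Eq. (3),*

$$\lim_{M\to\infty}\ \sup_{0\le\rho<1}\|P_{M,\kappa}-P_{\infty,\kappa}\|_1=0 .\tag{22}$$

*Proof.* It suffices to consider sequences with $M\to\infty$ along which $\kappa$ has a limit in $[0,\infty]$. If the limit is infinite, both densities tend to $P_{\rm G}$ by Result 3.

Otherwise use Eq. (4). For both processes, the vectors converge pointwise to the same limit. Since $\iint|v|^2\,dY\,dk=1$, they also converge in $L^2$ on every strip of bounded $X$. Thus the operators $T_D$ converge in trace norm.

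It follows that the two joint densities of $(Y_0,X_1,Y_1,X_2,Y_2)$, for a point and its two neighbours, converge almost everywhere to the same probability density. This includes the case $\delta\to0$, where $D$ becomes a strip. By Scheffé's lemma, their $L^1$ distance tends to zero.

At equal $\kappa$, the ratio $z$ is the same function of these five variables in both processes. Taking the image under a common map cannot increase the $L^1$ distance. ∎

The collapse is not exact at finite $M$, as the first factor of Eq. (10) shows. It does fit the remark in Ref. [3] that $(M,\rho)=(1,0)$ and $(100,0.9)$ look similarly one-dimensional. These have $\kappa=1$ and $\kappa\approx1.05$.

## V. Bhattacharyya overlap with the Ginibre law

Define $\hat{\mathcal S}=\int\sqrt{P_{M,\kappa}P_{\rm G}}\;d^2z$. This is the overlap studied in Ref. [3], with the numerical reference distribution replaced by the exact Ginibre law.

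**Result 5.** *Uniformly in $M\le\infty$, as $\kappa\to\infty$,*

$$\hat{\mathcal S}=1-\frac{C_*}{\kappa^2}+O\!\left(\frac{\ln^{15}\kappa}{\kappa^3}\right),\qquad C_*=\frac18\int_{|z|<1}\frac{Q^2}{P_{\rm G}}\,d^2z\in(0,\infty).\tag{23}$$

*At fixed $M\le\infty$, as $\kappa\to0$,*

$$\hat{\mathcal S}\sim B_M\sqrt\kappa,\qquad B_M=\frac1{\sqrt{2\pi}}\int_{-1}^1\!dq\int dt\,\sqrt{p_M(q,t)P_{\rm G}(q)}\in(0,\infty).\tag{24}$$

*Proof.* Write $P=P_{M,\kappa}$, so that $1-\hat{\mathcal S}=\frac12\|\sqrt P-\sqrt{P_{\rm G}}\|_2^2$. Let $\tilde P=P_{\rm G}+Q/\kappa$. Since $|Q|\le CP_{\rm G}$, for large $\kappa$ we have $\tilde P\ge P_{\rm G}/2$ and

$$\big\|\sqrt{\tilde P}-\sqrt{P_{\rm G}}\big\|_2=\sqrt{2C_*}/\kappa+O(\kappa^{-2}).$$

With $r=r_1+r_2$ from Eq. (15),

$$\big(\sqrt P-\sqrt{\tilde P}\big)^2\le\min\big(|r|,r^2/\tilde P\big)\le4\min\big(|r_1|,r_1^2/\tilde P\big)+2|r_2| .$$

Let $\eta=C\kappa^{-2}\ln^{14}\kappa$. By Eq. (17), the integral of the right side is $O(\eta^2\ln(1/\eta))$. The triangle inequality gives Eq. (23). The constant $C_*$ is finite and positive by Result 3.

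For small $\kappa$, the change of variables $z=q+i\delta t$ gives

$$\hat{\mathcal S}=\sqrt\delta\int dq\,dt\,\sqrt{\delta P(q+i\delta t)\,P_{\rm G}(q+i\delta t)} .$$

On $|t|\le t_0$ the integral converges by Result 2(a) and the continuity of $P_{\rm G}$.

To control the tail, note that $|t|\le(|Y_1-Y_0|+|Y_2-Y_0|)/|w|$ and $|\Delta|^2\le4|w|^6$. Equation (12) therefore bounds $\langle t^2\rangle$ uniformly in $\delta$. By the Cauchy–Schwarz inequality, the region $|t|>t_0$ contributes $O(t_0^{-1/2})$. Letting $t_0\to\infty$ proves Eq. (24). ∎

Results 1, 4 and 5 describe how sharp the crossover is. At finite $M$ the distribution has no singularity for $0<\rho<1$. As $M\to\infty$, the overlap tends to 1 for every fixed $\rho<1$, and it tends to 0 whenever $1-\rho\ll M^{-1/2}$. The crossover becomes a step at the closed limit, with width of order $M^{-1/2}$.

## VI. Time reversal and the baker map

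The closed asymmetric baker map is

$$U_{\rm b}=F_N\,\big(F_{N_1}^{-1}\oplus F_{N_2}^{-1}\big),$$

where $F_d$ is the antiperiodic Fourier matrix. Both factors are symmetric, so

$$U_{\rm b}^T=F_N^{-1}U_{\rm b}F_N .$$

This is the familiar time-reversal symmetry of baker maps [13]. It holds for any strip widths, although Ref. [3] takes it to be broken by the asymmetry. The natural ensemble for the closed map is therefore the COE.

The symmetry exchanges position and momentum, so a generic opening in position breaks it. To model this we take $A=Ue^{-\gamma\Omega}$, where $\gamma=-\ln\rho$, $U$ is a COE matrix, and $\Omega$ is an independent, unitarily invariant random projector of rank $M$. Taking $U$ from the CUE instead gives back the PTCUE.

In this section $N$ is fixed. To remove the curvature of the circle, we form $z$ from the quasienergies $-i\ln\lambda$, taken modulo $2\pi$.

**Result 6.** *Let $N\ge3$ and $1\le M<N$, and let $\Theta$ be a closed arc avoiding $0$ and $\pi$. As $\rho\to1$, the mean fraction of ratios with $\theta\in\Theta$ is, for the COE,*

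$$\frac{M(1-M/N)\ln^2\rho}{24}\int_\Theta\frac{|\cos\theta|+2|\sin\theta|}{|\sin\theta|^3\,(|\cos\theta|+|\sin\theta|)^2}\,d\theta+o(\ln^2\rho).\tag{25}$$

*For the CUE it is asymptotic to a positive constant times $|\ln\rho|^3\int_\Theta\sin^{-4}\theta\,d\theta$.*

*Proof.* We reduce to two levels, as is done for spacings of real parts in Ref. [14]. Let $\beta=1$ for the COE and $\beta=2$ for the CUE.

All quasienergies have imaginary part in $[0,\gamma]$. As in Result 2(b), $\theta\in\Theta$ forces a nearest-neighbour distance $O(\gamma)$. Since $U$ is normal and $\|A-U\|\le\gamma$, the two spectra can be matched within $2N\gamma$. So $U$ has a pair of eigenphases with gap $\gamma s$, where $s\le C$. The probability of having more than one such pair is $o(\gamma^{\beta+1})$.

The mean number of such pairs per level is asymptotic to $b_\beta\gamma^{\beta+1}s^\beta ds$, with $b_\beta>0$. For the COE, the Dyson and Morris integrals [15] give

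$$b_1=\frac{N-1}{2\pi}\cdot\frac{\pi}{2N}\cdot\frac{N(N+1)}6=\frac{N^2-1}{24}.$$

The second factor is the ratio of the normalization constants in dimensions $N-2$ and $N$. The third is $\langle|\det(1-U)|^2\rangle$ in dimension $N-2$.

Restricted to the two eigenvectors, $\Omega$ equals a scalar plus $\frac B2\,\mathbf n\cdot\boldsymbol\sigma$. The unit vector $\mathbf n$ is uniform and independent of $B>0$, and both are independent of the eigenphases. Degenerate perturbation theory gives the quasienergy difference $\gamma d+o(\gamma)$, where

$$d^2=s^2-B^2+2isBn_3 .$$

The next neighbour stays at a distance of order one, in an asymptotically real direction. The pair therefore contributes the two angles $\arg(\pm d)$. The joint density of eigenphases is $(\gamma s)^\beta$ times a bounded continuous function, so dominated convergence applies.

Write $\pm d=re^{i\theta}$. Then $s^2=B^2+r^2\cos2\theta$ and $ds\,dn_3=r^3dr\,d\theta/(s^2B)$. The condition $|n_3|\le1$ becomes $r|\sin\theta|\le B$. The leading angular density is

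$$b_\beta\gamma^{\beta+1}\left\langle\frac1{2B}\int_0^{B/|\sin\theta|}r^3\,(B^2+r^2\cos2\theta)^{\beta/2-1}dr\right\rangle .$$

For $\beta=2$ the average equals $\langle B^3\rangle/(8\sin^4\theta)$. For $\beta=1$, substituting $s$ for $r$ gives $\langle B^2\rangle/6$ times the integrand of Eq. (25). Finally,

$$\langle B^2\rangle=3\big\langle(\Omega_{11}-\Omega_{22})^2\big\rangle=\frac{6M(N-M)}{N(N^2-1)}.$$

This follows from $\operatorname{Var}\Omega_{11}=M(N-M)/[N^2(N+1)]$ and $\operatorname{tr}\Omega=M$. Multiplying the factors gives Eq. (25). ∎

The two crossovers thus differ already at leading order. The COE law is quadratic in the coupling and has a cusp at $\theta=\pm\pi/2$. The CUE law is cubic and is smooth there.

This offers an explanation for the departures of the baker map from the PTCUE at small $M$ and large $\rho$ reported in Ref. [3]. We do not prove that the deterministic map follows Eq. (25).

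## VII. Conclusions

The 1D-to-2D crossover of the complex spacing ratio in the PTCUE is given exactly by Eq. (8). For many channels it is governed by the single variable $\kappa=\sqrt M(1-\rho^2)/(1+\rho^2)$, over the whole range of reflectivities. The approach to Ginibre statistics is set by the spectral edges. Its rate is exactly $1/\kappa$ for the distribution and $1/\kappa^2$ for the overlap, with coefficients independent of $M$ and $\rho$.

This establishes a precise form of the universality conjectured in Ref. [3] within the PTCUE. Result 6 shows that it does not extend, near the closed limit, to time-reversal-invariant maps.

Results 1–5 take $N\to\infty$ before $M\to\infty$, so they do not cover $M$ proportional to $N$. The constants $C_*$ and $B_M$ are given as convergent integrals and have not been evaluated numerically. The full crossover for a COE map with symmetry-breaking channels remains open.

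## References

[1] R. Grobe, F. Haake, and H.-J. Sommers, Phys. Rev. Lett. **61**, 1899 (1988).

[2] L. Sá, P. Ribeiro, and T. Prosen, Phys. Rev. X **10**, 021019 (2020).

[3] L. Ermann, P. Sesin, A. M. F. Rivas, P. Bergamasco, and G. G. Carlo, arXiv:2607.07878.

[4] K. Życzkowski and H.-J. Sommers, J. Phys. A **33**, 2045 (2000).

[5] Y. V. Fyodorov and H.-J. Sommers, JETP Lett. **72**, 422 (2000); arXiv:nlin/0005061.

[6] Y. V. Fyodorov and B. A. Khoruzhenko, Phys. Rev. Lett. **83**, 65 (1999).

[7] Y. V. Fyodorov, B. A. Khoruzhenko, and H.-J. Sommers, Phys. Rev. Lett. **79**, 557 (1997); arXiv:chao-dyn/9802025.

[8] T. Bothner and A. Little, arXiv:2212.00525.

[9] I. G. Dusa and T. Wettig, arXiv:2201.05104.

[10] G. Akemann, G. Angermann, N. Aygün, A. Mielke, P. Päßler, C. Raitzig, and T. Winkler, arXiv:2603.28457.

[11] K. Kawabata, arXiv:2609.35230.

[12] A. Borodin and A. Soshnikov, J. Stat. Phys. **113**, 595 (2003).

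[13] N. L. Balazs and A. Voros, Ann. Phys. (N.Y.) **190**, 1 (1989); M. Saraceno, Ann. Phys. (N.Y.) **199**, 37 (1990).

[14] C. Poli, G. A. Luna-Acosta, and H.-J. Stöckmann, Phys. Rev. Lett. **108**, 174101 (2012).

[15] P. J. Forrester, *Log-Gases and Random Matrices* (Princeton University Press, 2010).
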